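\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb R}\newcommand{\bbT}{\mathbb T}\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbS}{\mathbb S}\newcommand{\bbC}{\mathbb C}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}\newcommand{\cV}{\mathcal V}
\newcommand{\aver}[1]{\langle #1\rangle}
\newcommand{\wt}{\widetilde}\newcommand{\wh}{\widehat}\newcommand{\eps}{\varepsilon}
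\newcommand{\Op}{\operatorname{Op}}\newcommand{\re}{\operatorname{Re}}

\title{Determination of a time-dependent potential in the Liouville and Vlasov equations from the particle density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Time-dependent density functional theory for classical fluids and plasmas rests on the claim that the particle density can be inverted for the external potential. The available justifications assume analyticity. We solve this inverse problem at finite regularity, for short times, for the $N$-body Liouville equation and for the Vlasov equation on the torus. If the initial velocity distribution satisfies a Penrose condition, as thermal states do, then every admissible density is generated by a unique potential, and the reconstruction is Lipschitz stable. If the condition fails, the stability estimate is false and the densities generated by potentials of the same Sobolev order form a meager set.
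\end{abstract}

\section{Introduction}

Let $\bbT^d=\bbR^d/2\pi\bbZ^d$ ($d\ge1$) be the flat torus and $N\ge1$ an integer. A point of the phase space $X:=(\bbT^d\times\bbR^d)^N$ is written $z=(x_1,v_1,\dots,x_N,v_N)=(x_1,v_1,z')$. The subject of this paper is the Liouville equation
\begin{equation}\label{EQ:Liouville}
\begin{array}{rcll}
\displaystyle\partial_tu+\sum_{i=1}^N v_i\cdot\nabla_{x_i}u+\sum_{i=1}^N\big(F_i-\nabla V(t,x_i)\big)\cdot\nabla_{v_i}u&=&0,&\mbox{in}\ (0,T)\times X,\\
u(0,z)&=&g(z),&\mbox{in}\ X,
\end{array}
\end{equation}
where $F_i=-\nabla_{x_i}U(x_1,\dots,x_N)$. For a function $h$ on $X$, we write
\[
\aver{h}(x):=\int h(x,v,z')\,dv\,dz'
\]
for its integral over all variables except the first position.

Equation \eqref{EQ:Liouville} describes an ensemble of $N$ classical particles with interaction energy $U$ in an external potential $V$. For identical particles, $N\aver{u}$ is the particle density. When $N=1$ and $U=0$, it is the Vlasov equation. A self-consistent field determined by the density, such as the Poisson field of a plasma, can then be included in $V$.

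We take $U$ and $g$ as known, and we seek to reconstruct $V$, up to a function of time, from the internal datum
\begin{equation}\label{EQ:Data}
\rho(t,x):=\aver{u}(t,x),\qquad (t,x)\in[0,T]\times\bbT^d.
\end{equation}
Two questions arise: whether $\rho$ determines $V$, and whether a prescribed $\rho$ is generated by some $V$. They are the classical counterparts of the theorems of Runge and Gross \cite{RuGr} and of van Leeuwen \cite{vL}. Our aim is to treat them without analyticity. The deciding quantity is
\begin{equation}\label{EQ:Penrose}
b(x,\zeta,e):=\int_0^\infty e^{-\zeta t}\,t\,\wh f(x,te)\,dt,\qquad \re\zeta\ge0,\quad e\in\bbS^{d-1},
\end{equation}
where $f(x,v):=\int g(x,v,z')dz'$ and the hat is the Fourier transform in $v$. We prove that the following three properties are equivalent, in the sense made precise in Theorems \ref{THM:Stab}, \ref{THM:Exist} and \ref{THM:Sharp}.
\begin{enumerate}
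\item The function $b$ has no zero.
\item On short time intervals, the potential is a Lipschitz function of the datum.
\item Every datum of a given Sobolev order that is compatible with $g$ is generated, for a short time, by a potential of the same order.
\end{enumerate}
Uniqueness then persists for as long as the first property does.

The plan of the proof comes from the work of Ren and Zhong \cite{ReZh} on quantitative photoacoustics. They use an internal datum to express an unknown absorption coefficient through a velocity average of the transport solution. The inverse problem thereby becomes one nonlinear transport equation, which they solve by freezing the average and iterating, and the same relation gives a two-sided stability estimate. Here the unknown coefficient is $V$. The usual way of eliminating it is the force balance equation of \cite{vL}, which comes from computing $\partial_t^2\rho$. Its linearization has the symbol $\zeta^2b$, which vanishes at $\zeta=0$ for every $g$. We compute $(\partial_t+\sqrt{-\Delta})^2\rho$ instead. The resulting equation is equivalent to the inverse problem, and its symbol $(1+\zeta)^2b$ is bounded away from zero exactly when $b$ has no zero.

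The arguments of \cite{RuGr,vL} use Taylor series in time; see \cite{FLLS} for their limitations. For the Schr\"odinger equation on the torus, Lauritsen, Lewin and Oldenburg recently solved the inverse problem for spatially analytic densities \cite{LLO1}, and then in Sobolev spaces \cite{LLO2}. The classical theory was proposed by Chan and Finken \cite{ChFi} for fluids and by Manfredi \cite{Ma} for plasmas. The closest rigorous result known to us is that of Le Bou\"edec \cite{LB}, who inverts the potential--density map of the Vlasov--Poisson system in analytic spaces. The special case $N=1$, $\rho\equiv1$ is Brenier's kinetic incompressible Euler equation \cite{Br}. It is solvable for analytic data \cite{Gr,BFJJ} and ill posed near unstable homogeneous profiles \cite{HKN,Ba}. We recall that Han-Kwan and Rousset have announced work on this special case. We have not seen it, and Corollary \ref{COR:Appl}(iii) may overlap with it.

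Conditions on functions like \eqref{EQ:Penrose} go back to Penrose \cite{Pe}. Their use for Sobolev well-posedness is due to Han-Kwan and Rousset \cite{HKR}, in the setting of the Vlasov--Benney equation. From \cite{HKR} we take the averaging estimate of Appendix \ref{SEC:App A}, the straightening of characteristics, and the idea of inverting a symbol with a large Laplace parameter. The treatment of the top-order derivatives as a linear system follows Ertzbischoff and Han-Kwan \cite{EHK}. The converse results use high-frequency test functions, as in the Lax--Mizohata theory \cite{Me}.

\section{The forward problem}\label{SEC:Forward}

We first fix notation. Let $[\xi]:=(1+|\xi|^2)^{1/2}$ and $\omega(z):=[(v_1,\dots,v_N)]$. The space $C^k_p$ consists of the $C^k$ functions on $X$ for which
\[
|h|_{k,p}:=\sum_{|\beta|\le k}\sup_X\omega^p|\partial^\beta h|<\infty .
\]
We write $H^s=H^s(\bbT^d)$, denote by $H^s_0$ its subspace of functions with zero mean, and set $\|h\|_{T,s}:=\|h\|_{L^2(0,T;H^s)}$. Fourier coefficients in $x$ are denoted by $h_l$, $l\in\bbZ^d$, and $\wh h(\xi):=\int e^{-i\xi\cdot v}h\,dv$. We fix the integers
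\[
n:=d+8,\qquad r:=dN+4,\qquad m>n+1+d/2 .
\]

\emph{The following assumption is in force in the whole paper.}\\[1ex]
$(\cA)$. The interaction $U$ is smooth, and $0\le g\in C^n_r$.\\[1ex]
\emph{Statements that involve the index $m$ require in addition:}\\[1ex]
$(\cA_m)$. The initial state satisfies $g\in C_r^{m+d+6}$.\\[1ex]
Potentials are real and have zero mean in $x$. They belong to $\cV_T:=L^2(0,T;C^{n+1}(\bbT^d))$, which contains $L^2(0,T;H^m_0)$. We denote by $u_V$ and $\rho_V$ the solution and the datum generated by $V$, and set $\rho_0:=\aver{g}$. Constants may depend on $d,N,m,U,g$ and on a bound $R$ for the potentials, but not on $T\le1$.

Write \eqref{EQ:Liouville} as $\partial_tu+B\cdot\nabla_zu=0$. Let $Z(t';t,z)$ be the trajectory of $B$ that passes through $z$ at time $t$, and let $Y_i(t';t,z)$ be its $i$-th position.

\begin{lemma}\label{LEM:Flow}
Let $T\le1$ and $\|V\|_{\cV_T}\le R$. For $0\le t'\le t\le T$, the map $Z=Z(t';t,\cdot)$ preserves the Lebesgue measure, $\omega\circ Z$ is comparable to $\omega$, and $|\nabla Z-I|_{n-1,0}\le CT^{1/2}$. For $1\le k\le n$ and $1\le p\le r$,
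\begin{equation}\label{EQ:Comp}
|h\circ Z|_{k,p}\le C|h|_{k,p},\qquad |h\circ Z-h|_{k-1,p-1}\le CT^{1/2}|h|_{k,p}.
\end{equation}
In particular, $u_V(t)=g\circ Z(0;t,\cdot)$ is nonnegative, bounded in $C^n_r$, and satisfies
\begin{equation}\label{EQ:Close}
|u_V(t)-g|_{n-1,r-1}\le CT^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
The field $B$ is divergence free and $\int_0^T|\nabla B|_{n-1,0}\,dt\le CT^{1/2}$. Gronwall's inequality for the variational equations gives the bound on $\nabla Z-I$. Along a trajectory, the velocities change by at most $CT^{1/2}$ and the positions by at most $CT^{1/2}\omega$. The chain rule and the mean value theorem now give \eqref{EQ:Comp}, and \eqref{EQ:Close} is the case $h=g$.
\end{proof}

By iteration, $u_V$ is bounded in $C^n_r$ on any finite time interval.

\subsection{Dependence of the averages on the potential}

For a vector field $\Gamma(t,t',x,v)$, define
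\begin{equation}\label{EQ:K}
\cK_\Gamma W(t,x):=\int_0^t\!\!\int_{\bbR^d}\Gamma(t,t',x,v)\cdot\nabla W\big(t',x-(t-t')v\big)\,dv\,dt'.
\end{equation}
Although it contains a gradient, this operator is bounded on $L^2$; see Lemma \ref{LEM:Aver}. The next lemma reduces averages along the true trajectories to this form.

\begin{lemma}\label{LEM:Curved}
Let $\|V\|_{\cV_T}\le R$. Let $G(t,t',z)$ and $G_0(z)$ take values in $\bbR^d$ and satisfy
\[
|G_0|_{d+4,r-3}\le C,\qquad |G(t,t',\cdot)-G_0|_{d+3,r-3}\le CT^{1/2}.
\]
For $W\in L^2(0,T;C^1)$, set $\cI_iW(t):=\int_0^t\aver{G\cdot\nabla W(t',Y_i)}\,dt'$, and let $\Gamma_0:=\int G_0\,dz'$. Then, for small $T$,
\[
\|\cI_1W-\cK_{\Gamma_0}W\|_{T,0}+\sum_{i\ge2}\|\cI_iW\|_{T,0}\le CT^{1/2}\|W\|_{T,0}.
\]
\end{lemma}
\begin{proof}
Newton's equation gives $Y_1=x_1-(t-t')(v_1-\eta)$, where
\[
\eta(t,t',z):=\int_{t'}^t\frac{t''-t'}{t-t'}\,\big(F_1-\nabla V(t'',x_1)\big)\circ Z(t'';t,z)\,dt''.
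\]
By Lemma \ref{LEM:Flow}, $|\eta|_{n,0}\le CT^{1/2}$. For small $T$, the substitution $w=v_1-\eta$ is therefore invertible, and its inverse $v_1=w+\wt\eta(t,t',x_1,w,z')$ satisfies $|\wt\eta|_{n,0}\le CT^{1/2}$. Hence $\cI_1=\cK_\Gamma$ with
\[
\Gamma(t,t',x,w)=\int G(t,t',x,w+\wt\eta,z')\det(I+\nabla_w\wt\eta)\,dz'.
\]
The integrand differs from $G_0(x,w,z')$ by $O(T^{1/2})$ in $C^{d+3}_{r-3}$, and $\omega^{3-r}$ is integrable. Lemma \ref{LEM:Aver}, applied to $\Gamma-\Gamma_0$, gives the first bound.

For $i\ge2$, the position $x_i$ is an integration variable. The matrix $J:=\partial Y_i/\partial x_i$ is $C^1$-close to the identity, so $x_i\mapsto Y_i$ is a diffeomorphism of $\bbT^d$. Integrating by parts,
\[
|\aver{G\cdot\nabla W(t',Y_i)}|=|\aver{\nabla_{x_i}\cdot(J^{-1}G)\,W(t',Y_i)}|\le C\|W(t')\|_{L^1}.
\]
Thus $\|\cI_iW\|_{T,0}\le CT\|W\|_{T,0}$.
\end{proof}

Let $\Phi_0$ be the family of weights $1$, $v_1^a$, $v_1^av_1^c$ ($1\le a,c\le d$), where superscripts denote components. Let $\Phi$ be this family together with the weights $F_1^a$. For $\phi\in\Phi$, we set
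\[
\Gamma_\phi(x,v):=\int(\phi\,\nabla_{v_1}g)(x,v,z')\,dz',\qquad \cK_\phi:=\cK_{\Gamma_\phi}.
\]

\begin{proposition}\label{PROP:Low}
Let $V$ and $\wt V$ have norm at most $R$ in $\cV_T$, and let $W:=V-\wt V$. For small $T$ and all $\phi\in\Phi$,
\[
\|\aver{\phi(u_V-u_{\wt V})}-\cK_\phi W\|_{T,0}\le CT^{1/2}\|W\|_{T,0}.
\]
\end{proposition}
\begin{proof}
Subtracting the two equations and integrating along the flow of $V$, we get
\begin{equation}\label{EQ:Diff}
(u_V-u_{\wt V})(t,z)=\sum_{i=1}^N\int_0^t(\nabla_{v_i}u_{\wt V})(t',Z)\cdot\nabla W(t',Y_i)\,dt'.
\end{equation}
We apply Lemma \ref{LEM:Curved} with $G=\phi\,(\nabla_{v_i}u_{\wt V})(t',Z)$ and $G_0=\phi\nabla_{v_i}g$. Its hypotheses follow from \eqref{EQ:Comp} and \eqref{EQ:Close}, because $\phi$ grows at most like $\omega^2$.
\end{proof}

\subsection{Regularity of the averages}

A potential with $m$ derivatives gives only $m-1$ derivatives of $u_V$. The averages recover the missing one. In what follows, $\|h\|_*:=\|\omega^{3+dN/2}h\|_{L^2(X)}$. The weight is chosen so that
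\begin{equation}\label{EQ:Star}
\|\aver{\phi h}\|_{L^2}\le C\|h\|_*\le C'|h|_{0,r},\qquad\phi\in\Phi .
\end{equation}

\begin{proposition}\label{PROP:High}
Assume $(\cA_m)$ and $\|V\|_{T,m}\le1$. For small $T$ and all $\phi\in\Phi$, we have $\|\cK_\phi V\|_{T,m}\le C$ and
\begin{equation}\label{EQ:High}
\|\aver{\phi u_V}-\cK_\phi V\|_{T,m}\le CT^{1/2}.
\end{equation}
\end{proposition}
\begin{proof}
The first bound follows from Leibniz's rule and Lemma \ref{LEM:Aver}. For the second, we may assume that $V$ is a trigonometric polynomial in $x$. The general case follows by truncating the Fourier series of $V$, using Proposition \ref{PROP:Low} and the weak lower semicontinuity of the norm. With $u=u_V$, we have
\begin{equation}\label{EQ:Leibniz}
(\partial_t+B\cdot\nabla)\partial^\beta u=-\sum_{0<\nu\le\beta}\binom{\beta}{\nu}\partial^\nu B\cdot\nabla\partial^{\beta-\nu}u .
\end{equation}
The terms containing $V$ will be estimated by the product rule $\|pq\|_{L^2}\le C\|p\|_{H^a}\|q\|_{H^c}$, valid for $a,c\ge0$ with $a+c>d/2$, applied in the variable $x_i$.

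Let $y(t):=\sum_{|\beta|\le m-1}\|\partial^\beta u(t)\|_*$. For $|\beta|\le m-1$, take $a=m-1-|\nu|$ and $c=|\nu|-1$. The right-hand side of \eqref{EQ:Leibniz} is then bounded in $\|\cdot\|_*$ by $C(1+\|V(t)\|_{H^m})y(t)$. Integration along the flow and Gronwall's inequality give $y\le C$.

Now collect the derivatives of order $m$ in a vector $\mathbf u=(\partial^\beta u)_{|\beta|=m}$. Then \eqref{EQ:Leibniz} reads
\[
(\partial_t+B\cdot\nabla)\mathbf u=\mathbb M\mathbf u+\mathbf p+\mathbf q .
\]
Here $\mathbb M\mathbf u$ contains the terms with $|\nu|=1$, so the entries of $\mathbb M$ are linear in $\nabla B$. The vector $\mathbf p$ contains the terms with $m+1$ derivatives of $V$:
\[
\mathbf p_\beta=\nabla\partial^\alpha V(t,x_i)\cdot\nabla_{v_i}u\quad\mbox{if}\ \partial^\beta=\partial_{x_i}^\alpha\ \mbox{for some}\ i,\alpha,\qquad\mathbf p_\beta=0\quad\mbox{otherwise}.
\]
The remaining terms form $\mathbf q$. Those containing $V$ have $2\le|\nu|\le m-1$. The product rule with $a=m-1-|\nu|$ and $c=|\nu|-2$ gives $\|\mathbf q(t)\|_*\le C(1+\|V(t)\|_{H^m})$.

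Let $\mathbb N(t,t',z)$ solve $\partial_{t'}\mathbb N=-\mathbb N\,\mathbb M(t',Z(t';t,z))$ with $\mathbb N(t,t,z)=I$. By Gronwall's inequality, $|\mathbb N-I|_{n-1,0}\le CT^{1/2}$. Duhamel's formula is
\[
\mathbf u(t,z)=\mathbb N(t,0,z)\,\mathbf u(0,Z(0;t,z))+\int_0^t\mathbb N(t,t',z)\,(\mathbf p+\mathbf q)(t',Z(t';t,z))\,dt'.
\]
Take the component with $\partial^\beta=\partial_{x_1}^\alpha$, multiply by $\phi$ and average. By \eqref{EQ:Star}, the contributions of $\mathbf u(0)$ and $\mathbf q$ are bounded in $L^\infty(0,T;L^2)$, so they are $O(T^{1/2})$ in $\|\cdot\|_{T,0}$. The contribution of $\mathbf p$ is a sum over the indices $\beta'$ with $\partial^{\beta'}=\partial_{x_i}^{\alpha'}$ of terms $\cI_i\partial^{\alpha'}V$, in which
\[
G=\phi\,\mathbb N_{\beta\beta'}\,(\nabla_{v_i}u)(t',Z),\qquad G_0=\delta_{\beta\beta'}\,\phi\,\nabla_{v_i}g .
\]
Lemma \ref{LEM:Curved} therefore gives $\|\aver{\phi\,\partial_{x_1}^\alpha u}-\cK_\phi\partial^\alpha V\|_{T,0}\le CT^{1/2}$ for $|\alpha|=m$.

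It remains to move the derivatives outside. The difference $\partial^\alpha\aver{\phi u}-\aver{\phi\,\partial^\alpha_{x_1}u}$ is bounded in $L^2$ by $Cy(t)$. The difference $\partial^\alpha\cK_\phi V-\cK_\phi\partial^\alpha V$ is a sum of operators \eqref{EQ:K} acting on derivatives of $V$ of order at most $m-1$, so it is $O(T)$ by the second bound of Lemma \ref{LEM:Aver}. Finally, $\aver{\phi u}$ and $\cK_\phi V$ are both $O(T^{1/2})$ in $\|\cdot\|_{T,0}$. This proves \eqref{EQ:High}.
\end{proof}

\section{Inversion for analytic potentials}

We now use the datum to eliminate the potential. When the unknown part of the potential is analytic in $x$, this step alone gives uniqueness.

\subsection{A closed equation}

The first two moments of \eqref{EQ:Liouville} are
\[
\partial_t\rho_V+\nabla\cdot\aver{v_1u_V}=0,\qquad
\partial_t\aver{v_1u_V}+\nabla\cdot\aver{v_1\otimes v_1\,u_V}=\aver{F_1u_V}-\rho_V\nabla V .
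\]
Set $\Lambda:=\sqrt{-\Delta}$ and $Q:=(\partial_t+\Lambda)^2$. The two identities combine into
\begin{equation}\label{EQ:Balance}
Q\rho_V=\nabla\cdot(\rho_V\nabla V)+\cS[u_V],\qquad \cS[u]:=\sum_{\phi\in\Phi}\mu_\phi(D)\aver{\phi u},
\end{equation}
where the Fourier multipliers are
\[
\mu_1(k)=|k|^2,\qquad\mu_{v_1^a}(k)=-2i|k|k^a,\qquad\mu_{v_1^av_1^c}(k)=-k^ak^c,\qquad\mu_{F_1^a}(k)=-ik^a .
\]
Every datum satisfies the compatibility conditions
\begin{equation}\label{EQ:Compat}
\rho(0)=\rho_0,\qquad\partial_t\rho(0)=-\nabla\cdot\aver{v_1g},\qquad\frac{d}{dt}\int_{\bbT^d}\rho\,dx=0 .
\end{equation}

We measure data in the norms $\|h\|_{\cD^s_T}:=\sum_{j=0}^2\|\partial_t^jh\|_{T,s-j}$. On a mode $k\ne0$ with zero initial value, the operators $|k|(\partial_t+|k|)^{-1}$ and $\partial_t(\partial_t+|k|)^{-1}$ have norms at most $1$ and $2$ on $L^2(0,T)$. Hence, uniformly in $T$,
\begin{equation}\label{EQ:Norm}
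C^{-1}\|h\|_{\cD^s_T}\le\|Qh\|_{T,s-2}\le C\|h\|_{\cD^s_T}
\end{equation}
for every $h$ with zero mean and $h(0)=\partial_th(0)=0$.

\begin{lemma}\label{LEM:Closed}
Let $V\in\cV_T$, and let $\rho$ satisfy \eqref{EQ:Compat} and $\|\rho\|_{\cD^2_T}<\infty$. Then $\rho_V=\rho$ if and only if
\begin{equation}\label{EQ:Closed}
\nabla\cdot(\rho\nabla V)+\cS[u_V]=Q\rho .
\end{equation}
\end{lemma}
\begin{proof}
Necessity is \eqref{EQ:Balance}. If \eqref{EQ:Closed} holds, then $h:=\rho_V-\rho$ solves $Qh=\nabla\cdot(h\nabla V)$ with zero initial data. Thus
\[
h(t)=\int_0^t(t-t')e^{-(t-t')\Lambda}\,\nabla\cdot(h\nabla V)(t')\,dt'.
\]
Since $t|k|e^{-t|k|}\le1$, we get $\|h(t)\|_{L^2}\le\int_0^t\|\nabla V\|_{L^\infty}\|h\|_{L^2}\,dt'$. Gronwall's inequality gives $h=0$.
\end{proof}

For positive $\rho$, equation \eqref{EQ:Closed} gives $V$ in terms of the datum and the averages of $u$. With this expression, \eqref{EQ:Liouville} becomes a nonlinear transport equation with no unknown coefficient.

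\subsection{Uniqueness}

\begin{theorem}\label{THM:Analytic}
Let $T>0$ and $V,\wt V\in\cV_T$. Suppose that $\rho_V=\rho_{\wt V}>0$ on $[0,T]\times\bbT^d$, and that $\|e^{\delta\Lambda}(V-\wt V)\|_{T,0}<\infty$ for some $\delta>0$. Then $V=\wt V$.
\end{theorem}
\begin{proof}
Let $W:=V-\wt V$ and $y(t):=\|(u_V-u_{\wt V})(t)\|_*$. Constants in this proof may depend on $T$. By \eqref{EQ:Balance}, we have $\nabla\cdot(\rho_V\nabla W)=-\cS[u_V-u_{\wt V}]$. Elliptic regularity, duality and \eqref{EQ:Star} give $\|W(t)\|_{L^2}\le Cy(t)$. On the other hand, \eqref{EQ:Diff} gives $y(t)\le C\int_0^t\|\nabla W\|_{L^2}\,dt'$. For any $K\ge1$, splitting the frequencies at $|k|=K$ yields
\[
\|\nabla W\|_{L^2}\le K\|W\|_{L^2}+C_\delta e^{-\delta K/2}\|e^{\delta\Lambda}W\|_{L^2}.
\]
Suppose that $W=0$ on $(0,t_0)$, where $t_0=0$ is allowed. Gronwall's inequality gives $y(t)\le C'e^{CK(t-t_0)-\delta K/2}$ for $t\ge t_0$, with $C,C'$ independent of $K$ and $t_0$. Letting $K\to\infty$ shows that $W=0$ up to time $t_0+\delta/(2C)$. Finitely many such steps cover $(0,T)$.
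\end{proof}

\section{Inversion at finite regularity}

The proof above loses one derivative of $W$, and analyticity compensates for the loss. To avoid it, we invert the leading part of \eqref{EQ:Closed}, which is the operator
\[
\cL W:=\Delta_0W+\sum_{\phi\in\Phi}\mu_\phi(D)\cK_\phi W,\qquad\Delta_0W:=\nabla\cdot(\rho_0\nabla W).
\]
It is real, causal and invariant under time shifts. It annihilates functions of $t$ alone, and its values have zero mean. Its inversion requires the Penrose condition:\\[1ex]
$(\cA')$. $b(x,\zeta,e)\ne0$ for all $x\in\bbT^d$, $\re\zeta\ge0$ and $e\in\bbS^{d-1}$.\\[1ex]
Appendix \ref{SEC:App B} shows that Gibbs states and local Maxwellians satisfy $(\cA')$.

In this section, either $s=0$, or $s=m$ and $(\cA_m)$ holds. With $M:=\max(s,2)+d+3$, we have $g\in C^{M+3}_r$ in both cases. Two integrations by parts in $v$ give
\begin{equation}\label{EQ:Decay}
\|\wh\Gamma_\phi(\cdot,\xi)\|_{C^M}+\|\nabla_\xi\wh\Gamma_\phi(\cdot,\xi)\|_{C^M}\le C[\xi]^{-2}.
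\end{equation}
We also define
\begin{equation}\label{EQ:psi}
\psi(x,t,e):=\sum_{\phi\in\Phi_0}\mu_\phi(e)\,ie\cdot\wh\Gamma_\phi(x,te),\qquad
a(x,\zeta,e):=\rho_0(x)-\int_0^\infty e^{-\zeta t}\psi(x,t,e)\,dt .
\end{equation}

\begin{lemma}\label{LEM:Symbol}
We have $a=(1+\zeta)^2b$. If $(\cA')$ holds, then $\inf\rho_0>0$ and $\inf|a|>0$. In that case, for each $V\in\cV_T$, the state $u_V(t)$ satisfies $(\cA')$ for all small $t$.
\end{lemma}
\begin{proof}
Since $\sum_{\phi\in\Phi_0}\mu_\phi(e)\phi=(1-ie\cdot v_1)^2$, we have
\[
\psi=\int e^{-ite\cdot v}(1-ie\cdot v)^2\,ie\cdot\nabla_vf\,dv=-(1+\partial_t)^2\big(t\wh f(x,te)\big).
\]
The function $t\wh f(x,te)$ vanishes at $t=0$, and its derivative there is $\rho_0(x)$. Taking Laplace transforms gives the identity for $\re\zeta>0$, and by continuity for $\re\zeta\ge0$.

If $\rho_0(x)=0$, then $f(x,\cdot)=0$ and $b(x,\cdot,\cdot)=0$. So $(\cA')$ forces $\rho_0>0$. By \eqref{EQ:Decay}, $|\psi|+|\partial_t\psi|\le C[t]^{-2}$, and an integration by parts gives $|a-\rho_0|\le C/|\zeta|$. The lower bound on $|a|$ follows by compactness. Finally, $a$ is linear in $g$ and $\sup|a|\le C|g|_{3,r-1}$, so the last claim follows from \eqref{EQ:Close}.
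\end{proof}

\begin{lemma}\label{LEM:Inverse}
Assume $(\cA')$. For $T\le1$, the operator $\cL$ is an isomorphism from $L^2(0,T;H^s_0)$ onto $L^2(0,T;H_0^{s-2})$, and the norm of its inverse is bounded independently of $T$.
\end{lemma}
\begin{proof}
For a symbol $p(x,k)$, let $\Op(p)e^{ik\cdot x}:=p(x,k)e^{ik\cdot x}$. For $j\in\{0,2\}$, Peetre's inequality shows that
\begin{equation}\label{EQ:Rule}
|p_l(k)|\le A[l]^{2-M}[k]^j\quad\Longrightarrow\quad\|\Op(p)\|_{H^s\to H^{s-j}}\le CA,
\end{equation}
because $\sum_l[l]^{|s-j|+2-M}<\infty$.

Let $\tau$ be the Laplace variable dual to $t$, and $\gamma:=\re\tau\ge1$. The Laplace transform turns $\cL$ into
\[
L(\tau)=\Delta_0+\sum_{\phi\in\Phi}\mu_\phi(D)\Op(\kappa_\phi),\qquad
\kappa_\phi(x,\tau,k):=\int_0^\infty e^{-\tau t}\,ik\cdot\wh\Gamma_\phi(x,tk)\,dt .
\]
Define $\sigma:=-\sum_{\phi\in\Phi_0}\mu_\phi(k/|k|)\kappa_\phi$, with $\sigma=0$ at $k=0$. By \eqref{EQ:Decay}, both $p=\kappa_\phi$ and $p=\sigma$ satisfy
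\begin{equation}\label{EQ:Symb}
\|p(\cdot,k)\|_{C^M}\le C\min(1,|k|/\gamma),\qquad\|p(\cdot,k+l)-p(\cdot,k)\|_{C^M}\le C|l|/\gamma .
\end{equation}
For the second bound, we use that the $k$-gradient of $k\cdot\wh\Gamma_\phi(x,tk)$ is bounded uniformly in $t$.

Let $q:=1+\sigma/\rho_0$. By \eqref{EQ:psi}, $q=a(x,\tau/|k|,k/|k|)/\rho_0$ for $k\neq0$, and $q=1$ for $k=0$. We claim that
\begin{equation}\label{EQ:Factor}
\|L(\tau)-\Delta_0\Op(q)\|_{H^s\to H^{s-2}}\le C/\gamma .
\end{equation}
First, $|\mu_\phi(k+l)-\mu_\phi(k)|\le C[l]^2[k]$ for $\phi\in\Phi_0$, and $|\mu_\phi(k+l)|\le C[l][k]$ for the other weights. Since $|\kappa_{\phi,l}|\le C[l]^{-M}|k|/\gamma$, the rule \eqref{EQ:Rule} gives
\[
L(\tau)=\Delta_0-\Op(|k|^2\sigma)+O(1/\gamma).
\]
Next, with $p=\sigma/\rho_0$, the operator $\Delta_0\Op(p)+\Op(|k|^2\sigma)$ has the symbol
\[
ik\cdot(2\rho_0\nabla p+p\nabla\rho_0)+\nabla\cdot(\rho_0\nabla p),
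\]
whose $C^{M-2}$ norm is at most $C[k]^2/\gamma$. A second use of \eqref{EQ:Rule} proves \eqref{EQ:Factor}.

By Lemma \ref{LEM:Symbol}, $|q|$ is bounded below. Hence $q$ and $1/q$ are bounded in $C^M$ and satisfy the second inequality in \eqref{EQ:Symb}. For two such symbols $p$ and $p'$, the symbol of $\Op(p)\Op(p')-\Op(pp')$ has the Fourier coefficients
\[
\sum_{l_1+l_2=l}\big(p_{l_1}(k+l_2)-p_{l_1}(k)\big)p'_{l_2}(k)=O\big([l]^{1-M}/\gamma\big).
\]
Thus $\Op(1/q)$ inverts $\Op(q)$ on both sides up to $O(1/\gamma)$, and $\Op(q)$ is invertible on $H^s$ for large $\gamma$. It fixes the constants, so it is also invertible on $H^s/\bbC$. The operator $\Delta_0:H^s/\bbC\to H^{s-2}_0$ is an isomorphism, by elliptic regularity if $s=m$ and by duality if $s=0$.

It follows from \eqref{EQ:Factor} that $L(\tau):H_0^s\to H^{s-2}_0$ has a uniformly bounded inverse on some half-plane $\re\tau>\gamma_0$. This inverse is holomorphic in $\tau$. By the Paley--Wiener theorem, it defines a causal inverse of $\cL$ that is bounded on the corresponding spaces $e^{\gamma_0t}L^2(0,\infty)$. Restricting to $(0,T)$ finishes the proof.
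\end{proof}

\subsection{Stability of the reconstruction}

The nonlinear problem is close to $\cL$ whether or not $(\cA')$ holds.

\begin{lemma}\label{LEM:Linear}
Let $V$ and $\wt V$ have norm at most $R$ in $\cV_T$, and let $W:=V-\wt V$. For small $T$,
\[
\|Q(\rho_V-\rho_{\wt V})-\cL W\|_{T,-2}\le CT^{1/2}\|W\|_{T,0}.
\]
\end{lemma}
\begin{proof}
By \eqref{EQ:Balance}, the function to be estimated is
\[
\nabla\cdot\big((\rho_V-\rho_0)\nabla W\big)+\nabla\cdot\big((\rho_V-\rho_{\wt V})\nabla\wt V\big)+\sum_{\phi\in\Phi}\mu_\phi(D)\big(\aver{\phi(u_V-u_{\wt V})}-\cK_\phi W\big).
\]
For the first term, \eqref{EQ:Close} gives $\|\rho_V(t)-\rho_0\|_{C^1}\le CT^{1/2}$. The sum is covered by Proposition \ref{PROP:Low}. For the middle term, the continuity equation, Proposition \ref{PROP:Low} and Lemma \ref{LEM:Aver} give
\[
\sup_{t\le T}\|(\rho_V-\rho_{\wt V})(t)\|_{H^{-1}}\le T^{1/2}\|\aver{v_1(u_V-u_{\wt V})}\|_{T,0}\le CT^{1/2}\|W\|_{T,0},
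\]
and $\nabla\wt V$ is bounded in $L^2(0,T;C^1)$.
\end{proof}

\begin{theorem}\label{THM:Stab}
Assume $(\cA')$. For every $R>0$ there are $T_0,\mathfrak c,\wt{\mathfrak c}>0$ such that
\begin{equation}\label{EQ:Stab}
\wt{\mathfrak c}\,\|\rho_V-\rho_{\wt V}\|_{\cD^0_T}\le\|V-\wt V\|_{L^2((0,T)\times\bbT^d)}\le\mathfrak c\,\|\rho_V-\rho_{\wt V}\|_{\cD^0_T}
\end{equation}
whenever $T\le T_0$ and $V,\wt V$ have norm at most $R$ in $\cV_T$.
\end{theorem}
\begin{proof}
By Lemma \ref{LEM:Inverse} with $s=0$ and by Lemma \ref{LEM:Aver}, the norms $\|\cL W\|_{T,-2}$ and $\|W\|_{T,0}$ are equivalent, uniformly in $T$. For small $T$, the error in Lemma \ref{LEM:Linear} can be absorbed. It remains to apply \eqref{EQ:Norm} to $\rho_V-\rho_{\wt V}$.
\end{proof}

\begin{corollary}\label{COR:Uniq}
Let $T>0$, and let $V,\wt V\in\cV_T$ generate the same datum on $[0,T]$. If $u_V(t)$ satisfies $(\cA')$ for every $t\in[0,T)$, then $V=\wt V$.
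\end{corollary}
\begin{proof}
Let $t_0$ be the largest time such that $V=\wt V$ on $(0,t_0)$. If $t_0<T$, then the common state $u_V(t_0)=u_{\wt V}(t_0)$ satisfies $(\cA)$ and $(\cA')$. Theorem \ref{THM:Stab}, with this initial state, contradicts the maximality of $t_0$.
\end{proof}

\subsection{Reconstruction by fixed-point iteration}

We now assume $(\cA_m)$ and define the set of admissible data
\[
\cM:=\big\{\rho:[0,1]\times\bbT^d\to\bbR\ \big|\ \|\rho\|_{\cD^m_1}<\infty\ \mbox{and \eqref{EQ:Compat} holds}\big\}.
\]
It contains $\rho_0-t\nabla\cdot\aver{v_1g}$. By \eqref{EQ:Norm}, the map $\rho\mapsto Q\rho$ is an affine homeomorphism from $\cM$ onto $L^2(0,1;H^{m-2}_0)$. For $\rho\in\cM$, the closed equation \eqref{EQ:Closed} can be written as
\begin{equation}\label{EQ:Split}
\cL V+\cR(V)=Q\rho,
\end{equation}
where
\[
\cR(V):=\nabla\cdot\big((\rho-\rho_0)\nabla V\big)+\sum_{\phi\in\Phi}\mu_\phi(D)\big(\aver{\phi u_V}-\cK_\phi V\big).
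\]
Let $\cU_T$ be the closed unit ball of $L^2(0,T;H^m_0)$. The space $H^{m-1}$ is an algebra contained in $C^1$, and $\|\rho(t)-\rho_0\|_{H^{m-1}}\le CT^{1/2}$ for $t\le T$. Propositions \ref{PROP:High} and \ref{PROP:Low} therefore give, for small $T$ and $V,\wt V\in\cU_T$,
\begin{equation}\label{EQ:Rem}
\|\cR(V)\|_{T,m-2}\le CT^{1/2},\qquad\|\cR(V)-\cR(\wt V)\|_{T,-2}\le CT^{1/2}\|V-\wt V\|_{T,0}.
\end{equation}
These constants also depend on $\rho$, but \eqref{EQ:Rem} does not use $(\cA')$. From any $V_0\in\cU_T$, we generate the sequence
\begin{equation}\label{EQ:Iter}
V_j:=\cL^{-1}\big(Q\rho-\cR(V_{j-1})\big),\qquad j\ge1 .
\end{equation}
Each step requires one solution of the linear equation \eqref{EQ:Liouville}.

\begin{theorem}\label{THM:Exist}
Assume $(\cA_m)$.
\begin{enumerate}
\item[(i)] If $V\in L^2(0,1;H^m_0)$, then $\rho_V$ coincides with an element of $\cM$ on some interval $[0,T]$, $T>0$.
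\item[(ii)] Assume also $(\cA')$. For every $\rho\in\cM$ there are $T>0$ and $V\in L^2(0,T;H^m_0)$ such that $\rho_V=\rho$ on $[0,T]$. No other potential in $\cV_T$ generates this datum. The iteration \eqref{EQ:Iter} converges geometrically to $V$ in $L^2((0,T)\times\bbT^d)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) For small $T$, we have $V\in\cU_T$. By Proposition \ref{PROP:High}, all the averages $\aver{\phi u_V}$ lie in $L^2(0,T;H^m)$. The continuity equation gives $\rho_V\in L^\infty(0,T;H^{m-1})$, and then \eqref{EQ:Balance} gives $Q\rho_V\in L^2(0,T;H_0^{m-2})$. Extend $Q\rho_V$ by zero to $(0,1)$. The corresponding element of $\cM$ equals $\rho_V$ on $[0,T]$.

(ii) We have $\|Q\rho\|_{T,m-2}\to0$ as $T\to0$. By Lemma \ref{LEM:Inverse} with $s=m$ and the first bound in \eqref{EQ:Rem}, the map in \eqref{EQ:Iter} sends $\cU_T$ into itself for small $T$. By the same lemma with $s=0$ and the second bound, it is a contraction for the norm $\|\cdot\|_{T,0}$. The set $\cU_T$ is complete in this norm, since it is weakly compact in $L^2(0,T;H^m_0)$. The iteration thus converges geometrically to a solution $V$ of \eqref{EQ:Split}, and Lemma \ref{LEM:Closed} gives $\rho_V=\rho$. After decreasing $T$, Lemma \ref{LEM:Symbol} ensures that $u_V(t)$ satisfies $(\cA')$ on $[0,T]$. Uniqueness then follows from Corollary \ref{COR:Uniq}.
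\end{proof}

\begin{corollary}\label{COR:Appl}
Assume $(\cA_m)$ and $(\cA')$. Each of the following holds on some interval $[0,T]$, with a unique potential in $L^2(0,T;H^m_0)$.
\begin{enumerate}
\item[(i)] (Kohn--Sham system.) The datum generated by the interacting system with a given potential in $L^2(0,1;H^m_0)$ is reproduced by the Vlasov equation with initial state $f$ and a suitable potential.
\item[(ii)] (Vlasov--Poisson system.) If $N=1$ and $U=0$, every $\rho\in\cM$ is the density of a solution of the Vlasov--Poisson system with initial state $g$ and a suitable external potential.
\item[(iii)] (Kinetic incompressible Euler equation.) If $N=1$, $U=0$, $\aver{g}=1$ and $\nabla\cdot\aver{v_1g}=0$, there is a pressure $V$ for which $\aver{u_V}\equiv1$.
\end{enumerate}
\end{corollary}
\begin{proof}
The set $\cM$ and the condition $(\cA')$ depend on $g$ only through $f$, and $f$ satisfies $(\cA)$ and $(\cA_m)$ with $N=1$. So (i) follows from Theorem \ref{THM:Exist}(i) for the interacting system and Theorem \ref{THM:Exist}(ii) for the Vlasov equation. For (ii), subtract from $V$ the Poisson potential of $\rho$, which is known and lies in $L^2(0,T;H^{m+2}_0)$. For (iii), take $\rho\equiv1$.
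\end{proof}

\subsection{Necessity of the Penrose condition}

We finally show that a single zero of $b$ destroys both stability and solvability. Let $\cB_s:=[D]^{s-2}\cL[D]^{-s}$, acting on $L^2((0,T)\times\bbT^d)$.

\begin{lemma}\label{LEM:Quasi}
Suppose that $(\cA')$ fails. For every $\eps>0$ there are $T\le\eps$ and real functions $W,\Psi$, smooth in $x$, with zero mean and unit norm in $L^2((0,T)\times\bbT^d)$, such that $\|\cB_sW\|_{T,0}\le\eps$ and $\|\cB_s^*\Psi\|_{T,0}\le\eps$.
\end{lemma}
\begin{proof}
Let $a(x_0,\zeta_0,e_0)=0$ with $\re\zeta_0\ge0$, and let $S>0$. On $L^2((0,S)\times\bbT^d)$, consider
\[
\cB w(t,x):=-\rho_0(x)w(t,x)+\int_0^t\psi(x,t',e_0)\,w(t-t',x)\,dt'.
\]
Take $w=\chi(x)e^{\zeta_0t}$, with $\chi$ smooth. At $x=x_0$, definition \eqref{EQ:psi} gives
\[
\Big|-\rho_0e^{\zeta_0t}+\int_0^t\psi\,e^{\zeta_0(t-t')}dt'\Big|=\Big|\int_t^\infty\psi\,e^{\zeta_0(t-t')}dt'\Big|\le\frac{C}{1+t},
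\]
whereas $\|e^{\zeta_0t}\|_{L^2(0,S)}\ge S^{1/2}$. Choose $S$ large, and then $\chi\neq0$ supported close to $x_0$. We obtain $\|\cB w\|\le\frac\eps2\|w\|$. The function $w^*(t,x):=\overline{w(S-t,x)}$ satisfies $\cB^*w^*(t)=\overline{\cB w(S-t)}$, so also $\|\cB^*w^*\|\le\frac\eps2\|w^*\|$.

Now let $k\in\bbZ^d$ run through a sequence with $\lambda:=|k|\to\infty$ and $k/\lambda\to e_0$. Set $T:=S/\lambda$. The map $J_kw:=\lambda^{1/2}w(\lambda t,x)e^{ik\cdot x}$ is unitary onto $L^2((0,T)\times\bbT^d)$. The operator $J_k^{-1}\cB_sJ_k$ sends $\theta(t)e^{ij\cdot x}$ to $\sum_le^{i(j+l)\cdot x}B^k_{l,j}\theta$, where, with $\xi:=k+j$,
\[
B^k_{l,j}\theta=\frac{[\xi+l]^{s-2}}{[\xi]^s}\Big\{-\rho_{0,l}\,\xi\cdot(\xi+l)\,\theta+\sum_{\phi\in\Phi}\mu_\phi(\xi+l)\int_0^t\frac{i\xi}{\lambda}\cdot\wh\Gamma_{\phi,l}\Big(\frac{t'\xi}{\lambda}\Big)\theta(t-t')\,dt'\Big\}.
\]
By \eqref{EQ:Decay}, the norm of $B^k_{l,j}$ on $L^2(0,S)$ is at most $C[l]^{s+1-M}$, which is summable in $l$. For fixed $j$ and $l$, it converges in norm to $\theta\mapsto-\rho_{0,l}\theta+\psi_l(\cdot,e_0)*\theta$. Therefore $J_k^{-1}\cB_sJ_k\to\cB$ and $J_k^{-1}\cB_s^*J_k\to\cB^*$ strongly.

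The spatial means of $J_kw$ and $J_kw^*$ tend to zero in $L^2$, and subtracting them does not change the images under $\cB_s$ and $\cB_s^*$. For large $k$, we have thus found complex functions with the required properties. Since $\cB_s$ is real, the real or the imaginary part of each has them too, after normalization.
\end{proof}

\begin{theorem}\label{THM:Sharp}
Suppose that $(\cA')$ fails.
\begin{enumerate}
\item[(i)] There are no $R,T_0,\mathfrak c>0$ for which the right inequality in \eqref{EQ:Stab} holds as stated in Theorem \ref{THM:Stab}.
\item[(ii)] Assume $(\cA_m)$. The data $\rho\in\cM$ that are generated on some interval $[0,T]$, $T>0$, by a potential in $L^2(0,T;H^m_0)$ form a meager subset of $\cM$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Take $T$ and $W$ from Lemma \ref{LEM:Quasi} with $s=0$. Let $\wt V=0$ and $V=\delta W$, with $\delta>0$ so small that $\|V\|_{\cV_T}\le R$. By \eqref{EQ:Norm} and Lemma \ref{LEM:Linear},
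\[
\|\rho_V-\rho_{\wt V}\|_{\cD^0_T}\le C(\eps+\eps^{1/2})\|V-\wt V\|_{T,0},
\]
and $\eps$ is arbitrarily small.

(ii) Take $T_j$ and $\Psi_j$ from Lemma \ref{LEM:Quasi} with $s=m$ and $\eps_j=1/j$. The functionals
\[
\ell_j(h):=\int_0^{T_j}\!\!\int_{\bbT^d}\Psi_j\,[D]^{m-2}h\,dx\,dt
\]
have norm one on $L^2(0,1;H^{m-2}_0)$. Suppose that $\rho\in\cM$ is generated by some $V\in L^2(0,T;H^m_0)$. For large $j$, we have $V\in\cU_{T_j}$, and \eqref{EQ:Split} holds on $(0,T_j)$. By \eqref{EQ:Rem},
\[
|\ell_j(Q\rho)|\le\|\cB_m^*\Psi_j\|_{T_j,0}\|V\|_{T_j,m}+\|\cR(V)\|_{T_j,m-2}\le Cj^{-1/2}.
\]
Thus $Q\rho$ belongs to the set on which the sequence $j^{1/2}\ell_j$ is bounded. This sequence is unbounded in norm, so the set is meager by the Banach--Steinhaus theorem. Since $Q$ is a homeomorphism from $\cM$, the proof is complete.
\end{proof}

\begin{remark}\rm
Smooth positive states can violate $(\cA')$. Let $f$ be the average of two unit Maxwellians centered at $\pm e$. As their temperature tends to zero, $b(x,\zeta,e)$ tends to $(\zeta^2-1)/(\zeta^2+1)^2$ for $\zeta>0$. Since $b$ is real for such $\zeta$, it has a zero near $\zeta=1$ at low temperature. This is the two-stream instability.
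\end{remark}

\section{Concluding remarks}

We have characterized the initial states for which the density-to-potential problem of classical mechanics is well posed for short times in Sobolev spaces. They are those that satisfy the Penrose condition $(\cA')$. For such states, the classical Runge--Gross and van Leeuwen theorems hold with potentials that are only square integrable in time and finitely differentiable in space. For all other states, the stability estimate fails and a generic admissible datum has no potential of the same order.

Several questions are not settled here. When $(\cA')$ fails, we prove uniqueness only if the difference of the potentials is analytic in space, and we have no counterexample for smooth potentials. Theorem \ref{THM:Sharp}(ii) does not rule out potentials that are less regular than the datum. Our existence theorem is local in time, and the interaction $U$ must be smooth, so Coulomb forces are covered only in the mean-field form of Corollary \ref{COR:Appl}(ii). The number of derivatives required of $g$ has not been optimized.

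\appendix
\section{An averaging estimate}\label{SEC:App A}

The first bound below is a version of an estimate of Han-Kwan and Rousset \cite{HKR}. We include its short proof.

\begin{lemma}\label{LEM:Aver}
Let $A:=\sup_{t,t',x}\sum_{|\beta|\le d+3}\int|\partial^\beta_{x,v}\Gamma(t,t',x,v)|\,dv$. The operator \eqref{EQ:K} satisfies
\[
\|\cK_\Gamma W\|_{T,0}\le CA\|W\|_{T,0},\qquad\|\cK_\Gamma W\|_{T,0}\le CAT\|\nabla W\|_{T,0},
\]
where $C$ depends only on $d$.
\end{lemma}
\begin{proof}
Expanding $\Gamma$ and $W$ in Fourier series in $x$,
\[
\cK_\Gamma W=\sum_le^{il\cdot x}\sum_ke^{ik\cdot x}\int_0^tik\cdot\wh\Gamma_l\big(t,t',(t-t')k\big)W_k(t')\,dt'.
\]
We have $|\wh\Gamma_l(t,t',\xi)|\le CA[l]^{-d-1}[\xi]^{-2}$ and $\int_0^T|k|[tk]^{-2}dt\le\min(\pi/2,T|k|)$. For each $l$, apply Young's inequality in $t$ and Parseval's identity in $k$. Summing over $l$ gives both bounds.
\end{proof}

\section{Isotropic velocity profiles}\label{SEC:App B}

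We verify $(\cA')$ for the usual stable profiles by the classical argument of \cite{Pe}.

\begin{lemma}
Suppose that $f(x,v)=\varphi(x,|v-c(x)|)$, where $\partial_\varrho\varphi(x,\varrho)<0$ for $\varrho>0$. Then $(\cA')$ holds.
\end{lemma}
\begin{proof}
Fix $x$ and $e$. Replacing $\zeta$ by $\zeta+ie\cdot c(x)$, we may assume that $c(x)=0$. The function $h(y):=\int_{e^\perp}f(x,ye+w)\,dw$ is even, and $h'(y)<0$ for $y>0$. For $\re\zeta>0$,
\[
b=\int_\bbR\frac{h(y)\,dy}{(\zeta+iy)^2}=\int_0^\infty\frac{-2yh'(y)}{\zeta^2+y^2}\,dy,\qquad
\re(\zeta b)=\int_\bbR\big(-yh'(y)\big)\re\frac1{\zeta+iy}\,dy .
\]
The last expression is $\pi$ times the Poisson integral of $-yh'(y)$. It is positive for $\re\zeta>0$, and its boundary value at $\zeta=iy$ is $-\pi yh'(y)$, which is positive for $y\ne0$. Finally, monotone convergence gives $b(x,0,e)=-2\int_0^\infty h'(y)y^{-1}dy>0$.
\end{proof}

This covers local Maxwellians with positive density and variable temperature and mean velocity. It also covers every Gibbs state of the $N$-body system in a smooth static potential, at any temperature and for any strength of the interaction.

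\end{document}
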